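\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,enumerate}
\usepackage[margin=1.25in,centering]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\TE}{\mathscr{T}_E}
\newcommand{\DE}{\mathscr{D}_{E,R}}
\newcommand{\src}{\bm{s}}
\newcommand{\ran}{\bm{r}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}

\title[Ideals in Leavitt path algebras over commutative rings]
{A short proof of the classification of ideals in Leavitt path algebras
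over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Rigby--van den Hove classification of ideals in the Leavitt
path algebra of an arbitrary graph over a commutative ring, using only the
defining relations and one explicit module. The original statement needs a
correction when an exclusive cycle passes through an infinite emitter, and
we supply it. Independently, we give a short proof of their correspondence
theorem for Steinberg algebras, and show that one of its three conditions
is redundant.
\end{abstract}

\maketitle

\section{Introduction}

Leavitt path algebras were introduced in \cite{AA,AMP}, and much of their
appeal is that ring-theoretic questions about them can be answered by
looking at a graph. The ideal lattice is a good example. Over a field $K$,
the graded ideals of $L_K(E)$ correspond to admissible pairs of sets of
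vertices \cite{Tom07}, and the remaining ideals are obtained by attaching
polynomials to certain cycles \cite[Theorem~2.8.10]{AAS}.

Over a commutative ring $R$, an ideal may contain a multiple of a vertex
without containing the vertex. Tomforde \cite{Tom11} studied the ideals for
which this does not happen, and Clark, Edie-Michell, an Huef and Sims
\cite{CEHS} described all ideals for row-finite graphs with Condition~(K).
The general classification is the main theorem of Rigby and van den Hove
\cite[Theorem~6.23]{RH}. It encodes an ideal by two functions, one
assigning ideals of $R$ to admissible pairs, and the other assigning ideals
of $R[x,x^{-1}]$ to exclusive cycles.

Their proof, the only one we know of, has several layers. Firstly, $L_R(E)$
is identified with the Steinberg algebra of the boundary path groupoid.
Secondly, ideals of Steinberg algebras are matched with certain open subsets
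of a bundle of group algebras, by way of Steinberg's algebraic Effros--Hahn
theorem \cite{StEH}. Thirdly, these open sets are described in terms of the
graph and converted into pairs of functions, with separate arguments for the
different kinds of boundary path.

In this paper we prove the classification directly. Two short inductions
show that an ideal is generated by the elements which its two functions
record. In the other direction, given a pair of functions, we write down a
module whose annihilator has that pair. The bookkeeping is done one scalar
at a time: each $\lambda\in R$ determines a single admissible pair, so we
never have to compute a supremum of admissible pairs. We use no groupoids,
topology, uniqueness theorems or quotient graphs, and we do not assume the
classification over fields.

One point in the statement has to be changed. If $R\ne0$ and an exclusive
cycle passes through an infinite emitter, then the compatibility condition
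of \cite[Definition~6.13]{RH} admits pairs of functions that come from no
ideal (see \S\ref{sec:correction}). We prove the theorem for every graph
and every $R$, with the same map and the same inverse, and with that
condition corrected. In every case where the original statement is true,
ours coincides with it. All our references to \cite{RH} are to the arXiv
version of March 2021.

Several ingredients come from earlier work. Over fields, generators of
ideals were found by Colak \cite{Colak}, by Abrams, Bell, Colak and
Rangaswamy \cite{ABCR}, and by Rangaswamy \cite{Ranga}.
Lemma~\ref{lem:generators} is a version of their results that needs no
division, and its use of two closed simple paths goes back to \cite{AA}. Our
module is built like the twisted modules of Chen \cite{Chen} and of Ara and
Rangaswamy \cite{AR}. Its coefficients are the ideals given by the map $\Psi$
of \cite{RH}, written in a uniform way, and the sets $U_t$ that we use to
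define them are the open invariant sets of \cite[Theorem~3.3]{CMMS}. The
possibility of attaching admissible pairs to coefficients, instead of the
reverse, is mentioned but not pursued at the start of \cite[\S6]{RH}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ideals}
contains the classification, Theorem~\ref{thm:main}, with its proof.
Section~\ref{sec:steinberg} is independent of these. There we reprove the
other correspondence theorem of Rigby and van den Hove,
\cite[Theorem~3.2]{RH}, and settle the question raised after its statement:
condition (D3) can always be omitted.

\section{Preliminaries on graphs and Leavitt path algebras}\label{sec:prelim}

Throughout, $R$ is a commutative ring with $1$, $\Lambda=R[x,x^{-1}]$, and
$E=(E^0,E^1,r,s)$ is a directed graph of any cardinality. Ideals are
two-sided, and $\mathcal L(A)$ denotes the lattice of ideals of a ring $A$.

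\subsection{Paths and cycles}

A vertex is \emph{regular} if it emits a finite nonzero number of edges.
Otherwise it is \emph{singular}, and is either a sink or an infinite
emitter. Paths are finite unless we say otherwise, vertices count as paths
of length $0$, and $\mu^0$ is the set of vertices on $\mu$. A
\emph{boundary path} is an infinite path or a path ending at a singular
vertex. We write $\partial E$ for the set of boundary paths.

A \emph{closed path} based at $v$ is a path of positive length from $v$ to
$v$. It is \emph{simple} if it returns to $v$ only at its end, and a
\emph{cycle} if its edges have distinct sources. Cutting at each return to
$v$ factorises a closed path uniquely into closed simple paths. An
\emph{exit} of a cycle $c$ is an edge with source in $c^0$ that is not an
edge of $c$.

A cycle $c$ is \emph{exclusive} if it is the only closed simple path based
at $s(c)$. Equivalently, no path leads from the range of an exit of $c$
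back to $c^0$, so the property does not depend on the base point. Let
$C_u(E)$ be the set of exclusive cycles up to change of base point. Distinct
members of $C_u(E)$ share no vertex. If a vertex is the base of exactly one
closed simple path, then that path is an exclusive cycle, since a repeated
vertex would allow us to shorten it.

\subsection{Generators and relations}

The \emph{Leavitt path algebra} $L_R(E)$ is the universal $R$-algebra
generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for
$e\in E^1$, subject to
\begin{gather*}
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),\\
v=\sum_{e\in s^{-1}(v)}ee^*\quad\text{for every regular vertex }v.
\end{gather*}
Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. For paths $\alpha$
and $\beta$, the relations show that $\alpha^*\beta$ equals $\gamma$ if
$\beta=\alpha\gamma$, equals $\gamma^*$ if $\alpha=\beta\gamma$, and is $0$
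otherwise. So $L_R(E)$ is spanned by the elements $\alpha\beta^*$ with
$r(\alpha)=r(\beta)$. Finite sums of vertices are local units, so ideals are
$R$-submodules.

\begin{notation}
For a vertex $v$ and a finite set $F\subseteq s^{-1}(v)$, let $v_F$ be the
idempotent $v-\sum_{e\in F}ee^*$. In particular $v_\varnothing=v$. We have
\begin{equation}\label{eq:vF}
v_Fe=0=e^*v_F\quad(e\in F),\qquad\qquad
e^*v_Fe=r(e)\quad(e\in s^{-1}(v)\setminus F).
\end{equation}
For a cycle $c$ and $p=\sum_n\lambda_nx^n\in\Lambda$, let
$p(c)=\sum_{n<0}\lambda_n(c^*)^{-n}+\lambda_0s(c)+\sum_{n>0}\lambda_nc^n$.
Since $c^*c=s(c)$, we have
\begin{equation}\label{eq:pc}
p(c)\,c=(xp)(c),\qquad c^*p(c)=(x^{-1}p)(c),\qquad
\alpha^*p(c)\,\alpha=p(\beta\alpha)\quad\text{if }c=\alpha\beta.
\end{equation}
\end{notation}

\section{Ideals of Leavitt path algebras}\label{sec:ideals}

\subsection{Admissible pairs and saturated functions}

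A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies
$r(e)\in H$, and \emph{saturated} if it contains every regular vertex $v$
with $r(s^{-1}(v))\subseteq H$. We write $\overline X$ for the smallest
hereditary saturated set containing $X$. Given a hereditary saturated $H$,
let $B_H$ be its set of \emph{breaking vertices}: the infinite emitters $w$
for which $F=\{e\in s^{-1}(w)\mid r(e)\notin H\}$ is finite and nonempty.
Such a $w$ lies outside $H$, and we put $w^H=w_F$.

An \emph{admissible pair} $(H,S)$ consists of a hereditary saturated set $H$
and a subset $S\subseteq B_H$. These pairs form a poset $\TE$, in which
$(H,S)\le(H',S')$ means that $H\subseteq H'$ and $S\subseteq H'\cup S'$. The
following is well known.

\begin{lemma}\label{lem:meet}
The poset $\TE$ is a complete lattice. The meet $(H,S)$ of $(H_1,S_1)$ and
$(H_2,S_2)$ satisfies $H=H_1\cap H_2$ and
$H\cup S=(H_1\cup S_1)\cap(H_2\cup S_2)$.
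\end{lemma}

\begin{proof}
Given a nonempty family $(H_i,S_i)$, put $H=\bigcap H_i$ and
$W=\bigcap(H_i\cup S_i)$. A vertex $w\in W\setminus H$ lies in some $S_i$,
so it is an infinite emitter and emits an edge with range outside $H$. It
emits only finitely many such edges if the family is finite, and also if
$w\in S'$ for some lower bound $(H',S')$ of the family. Hence
$(H,W\cap B_H)$ is the meet, and $H\cup(W\cap B_H)=W$ for finite families.
As $(E^0,\varnothing)$ is a greatest element, $\TE$ is complete.
\end{proof}

\begin{definition}
A function $f:\TE\to\mathcal L(R)$ is \emph{saturated} if
$f(\bigvee_it_i)=\bigcap_if(t_i)$ for every family $(t_i)$ in $\TE$.
\end{definition}

The empty family forces $f(\varnothing,\varnothing)=R$. In \cite{RH} this
uninformative value is left out of the domain. Saturated functions reverse
order, and they have a simple description.

\begin{observation}\label{obs}
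A function $f:\TE\to\mathcal L(R)$ is saturated if and only if for every
$\lambda\in R$ there is $t_\lambda\in\TE$ such that
\begin{equation}\label{eq:tlambda}
\lambda\in f(t)\iff t\le t_\lambda\qquad\text{for all }t\in\TE.
\end{equation}
Indeed, if $f$ is saturated then $t_\lambda=\bigvee\{t\mid\lambda\in f(t)\}$
works, and the converse is the definition of a supremum.
\end{observation}

\begin{notation}
For an exclusive cycle $c$, let $c_\downarrow$ be the hereditary saturated
closure of the set of ranges of its exits, and let $S(c)$ be the set of
infinite emitters in $c^0$.
\end{notation}

The vertices with no path to $c^0$ form a hereditary saturated set
containing the ranges of the exits, so $c_\downarrow\cap c^0=\varnothing$.
Thus if $e$ is an edge of $c$ and $w=s(e)$, then $e$ is the only edge
emitted by $w$ with range outside $c_\downarrow$. It follows that
$(c_\downarrow,S(c))$ is admissible, and that $w^{c_\downarrow}=w-ee^*$ when
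$w\in S(c)$.

\begin{definition}\label{def:D}
Let $\DE$ be the set of pairs $(f,g)$, where $f:\TE\to\mathcal L(R)$ is
saturated and $g:C_u(E)\to\mathcal L(\Lambda)$ satisfies, for all
$c\in C_u(E)$:
\begin{enumerate}[\rm(C1)]
\item $g(c)\cap R=f(\overline{c^0},\varnothing)$;
\item $g(c)\subseteq f(c_\downarrow,S(c))[x,x^{-1}]$.
\end{enumerate}
We order $\DE$ by pointwise inclusion of both functions.
\end{definition}

This is \cite[Definition~6.13]{RH}, except that $S(c)$ replaces
$\varnothing$ in (C2).

\subsection{The ideal correspondence}

\begin{theorem}\label{thm:main}
For an ideal $I$ of $L_R(E)$, define
\begin{align*}
f_I(H,S)&=\{\lambda\in R\mid \lambda v\in I\text{ for all }v\in H,
\text{ and }\lambda w^H\in I\text{ for all }w\in S\},\\
g_I(c)&=\{p\in\Lambda\mid p(c)\in I\}.
\end{align*}
Then $I\mapsto(f_I,g_I)$ is a lattice isomorphism
$\mathcal L(L_R(E))\to\DE$. Its inverse sends $(f,g)$ to the ideal
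$\langle f,g\rangle$ generated by the elements
\[
\lambda v,\ \lambda w^H\quad\big((H,S)\in\TE,\ \lambda\in f(H,S),\ v\in H,\
w\in S\big)\qquad\text{and}\qquad p(c)\quad\big(c\in C_u(E),\ p\in g(c)\big).
\]
\end{theorem}

The proof occupies Lemmas~\ref{lem:scalar}--\ref{lem:module}. The first two
show that the map takes values in $\DE$, the third recovers $I$ from its
image, and the last two give surjectivity.

\begin{lemma}\label{lem:scalar}
Let $I$ be an ideal and $\lambda\in R$. Put
\[
H_\lambda=\{v\in E^0\mid\lambda v\in I\},\qquad
S_\lambda=\{w\in B_{H_\lambda}\mid\lambda w^{H_\lambda}\in I\}.
\]
\begin{enumerate}[\rm(1)]
\item The pair $(H_\lambda,S_\lambda)$ is admissible, and
$\lambda\in f_I(H,S)$ if and only if $(H,S)\le(H_\lambda,S_\lambda)$.
\item If $\lambda v_F\in I$, then $\lambda v_F$ lies in the ideal $N$
generated by all $\lambda u$ with $u\in H_\lambda$ and all
$\lambda w^{H_\lambda}$ with $w\in S_\lambda$.
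\end{enumerate}
\end{lemma}

\begin{proof}
The identities $\lambda r(e)=e^*(\lambda s(e))e$ and
$\lambda ee^*=e(\lambda r(e))e^*$ show that $H_\lambda$ is hereditary and
saturated, and that $\lambda ee^*\in N\subseteq I$ whenever
$r(e)\in H_\lambda$.

Fix a vertex $v$ and let $D=\{e\in s^{-1}(v)\mid r(e)\notin H_\lambda\}$. By
\eqref{eq:vF}, $\lambda v_F\in I$ forces $D\subseteq F$. Suppose then that
$F$ is a finite subset of $s^{-1}(v)$ containing $D$, so that
$\lambda v_F\equiv\lambda v_D$ modulo $N$. If $v$ is regular, then
$\lambda v_D=\sum_{e\in s^{-1}(v)\setminus D}\lambda ee^*\in N$. If $v$ is
singular, then either $D=\varnothing$ and $v_D=v$, or $v\in B_{H_\lambda}$
and $v_D=v^{H_\lambda}$. So for singular $v$,
\begin{equation}\label{eq:singular}
\lambda v_F\in I\iff v\in H_\lambda\cup S_\lambda\iff\lambda v_F\in N.
\end{equation}
This proves (2). Both conditions in (1) imply $H\subseteq H_\lambda$. Given
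this inclusion, \eqref{eq:singular} applies to $w^H$ for each $w\in S$, and
says that $\lambda w^H\in I$ if and only if $w\in H_\lambda\cup S_\lambda$.
\end{proof}

\begin{lemma}\label{lem:range}
For every ideal $I$, we have $(f_I,g_I)\in\DE$.
\end{lemma}

\begin{proof}
The values of $f_I$ are ideals, and $f_I$ is saturated by
Lemma~\ref{lem:scalar}(1) and Observation~\ref{obs}. By \eqref{eq:pc},
$g_I(c)$ is an ideal of $\Lambda$ and does not depend on the base point of
$c$. A scalar $\lambda$ belongs to $g_I(c)$ if and only if
$s(c)\in H_\lambda$, that is, $\overline{c^0}\subseteq H_\lambda$. This is
(C1).

Let $\lambda$ be a coefficient of some $p\in g_I(c)$. After multiplying $p$
by a power of $x$, we may assume that $\lambda$ is its constant term. Let
$e$ be any edge of $c$, base $c$ at $w=s(e)$, and put $q=w-ee^*$. Then
$qc=0=c^*q$, so $\lambda q=q\,p(c)\,q\in I$. By \eqref{eq:vF}, every exit at
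$w$ has its range in $H_\lambda$. As $e$ was arbitrary,
$c_\downarrow\subseteq H_\lambda$. Moreover $q=w^{c_\downarrow}$ if
$w\in S(c)$. So $\lambda\in f_I(c_\downarrow,S(c))$, which is (C2).
\end{proof}

\begin{lemma}\label{lem:generators}
For every ideal $I$, we have $I=\langle f_I,g_I\rangle$.
\end{lemma}

\begin{proof}
Let $J=\langle f_I,g_I\rangle\subseteq I$. By Lemma~\ref{lem:scalar} and
\eqref{eq:pc}, $J$ contains every element of $I$ of the form $\lambda v_F$,
or of the form $p(c)$ with $c$ exclusive. Let $a\in I$.

First suppose that $a=\sum_{i=1}^n\lambda_i\alpha_i$ for distinct paths
$\alpha_i$. We show that $a\in J$ by induction on $n$, the case $n=0$ being
trivial. Let $\alpha_1$ be a shortest of these paths and $v=r(\alpha_1)$.
Then $I$ contains
\[
b=\alpha_1^*av=\lambda_1v+\sum_i\lambda_i\delta_i,
\]
where the sum is over those $i$ for which $\alpha_i=\alpha_1\delta_i$ with
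$\delta_i$ a closed path based at $v$. The element $a-\alpha_1b\in I$ has
fewer than $n$ terms, so it suffices to prove $b\in J$. If at most one
closed simple path is based at $v$, then $b$ is $\lambda_1v$ or a polynomial
in an exclusive cycle, and we are done. Otherwise, take distinct closed
simple paths $\mu,\nu$ based at $v$, and let $\pi=\mu^m\nu$ with $m$ at
least the length of each $\delta_i$. In the factorisations into closed
simple paths, the $(m+1)$st factor of $\pi$ is $\nu$, while that of
$\delta_i\pi$ is $\mu$. Hence $\pi^*\delta_i\pi=0$, and
$\lambda_1v=\pi^*b\pi$ lies in $I$ and therefore in $J$. Finally,
$b-\lambda_1v\in I$ has fewer than $n$ terms, so $b\in J$.

In general, write $a=\sum_i\lambda_i\alpha_i\beta_i^*$ and induct on the
greatest length $d$ of a path $\beta_i$. We have just treated $d=0$, so let
$d\ge1$. It is enough to show that $av\in J$ for each vertex $v$. Let $F$ be
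the set of edges emitted by $v$ that occur in some $\alpha_i$ or $\beta_i$,
and put $q=v_F$. Then
\[
av=aq+\sum_{e\in F}(ae)e^*,
\]
and each $ae$ lies in $J$ by induction. By \eqref{eq:vF}, we have
$q\gamma=0=\gamma^*q$ for every subpath $\gamma$ of positive length of an
$\alpha_i$ or a $\beta_i$. This has two consequences. Firstly,
$aq=\sum_j\kappa_j\gamma_jq$, where $\kappa_j\in R$ and the $\gamma_j$ are
distinct paths ending at $v$, taken from among the $\alpha_i$. Secondly,
$q\gamma_j^*\gamma_kq=0$ for $j\ne k$. So $\kappa_jq=q\gamma_j^*aq$ lies in
$I$, and therefore in $J$. Thus $aq\in J$.
\end{proof}

For $t=(H,S)\in\TE$, let $U_t$ be the set of boundary paths that have a
vertex in $H$ or end in $S$. Since $H$ is hereditary, an infinite path is in
$U_t$ exactly when it eventually stays in $H$, and a finite boundary path is
in $U_t$ exactly when it ends in $H\cup S$. In particular, membership of
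$U_t$ is unaffected by adding or deleting an initial edge.

\begin{lemma}\label{lem:U}
For $t,t'\in\TE$, we have $U_{t\wedge t'}=U_t\cap U_{t'}$, and $t\le t'$ if
and only if $U_t\subseteq U_{t'}$.
\end{lemma}

\begin{proof}
The equality follows from Lemma~\ref{lem:meet} and the description just
given, and it shows that $t\le t'$ implies $U_t\subseteq U_{t'}$.
Conversely, let $t=(H,S)$ and $t'=(H',S')$ with $U_t\subseteq U_{t'}$. Each
$w\in S$ is a boundary path in $U_t$, so $S\subseteq H'\cup S'$. Suppose
there is $v\in H\setminus H'$. A vertex outside $H'$ that is regular or lies
in $S'$ emits an edge with range outside $H'$. Starting at $v$, follow such
edges, stopping only on reaching a singular vertex not in $S'$. The result
is a boundary path in $U_t\setminus U_{t'}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:module}
Every $(f,g)\in\DE$ is equal to $(f_I,g_I)$ for some ideal $I$.
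\end{lemma}

\begin{proof}
Let $t_\lambda$ be as in \eqref{eq:tlambda}. For $\xi\in\partial E$, put
\[
P_\xi=\bigcup_{t\,:\ \xi\in U_t}f(t)=\{\lambda\in R\mid\xi\in U_{t_\lambda}\}.
\]
By Lemma~\ref{lem:U} the union is directed, so $P_\xi$ is an ideal of $R$.
Define an ideal of $\Lambda$ by
\[
Q_\xi=\begin{cases}
g(c)&\text{if $\xi=\rho ccc\cdots$ for some path $\rho$ and some
$c\in C_u(E)$,}\\
P_\xi[x,x^{-1}]&\text{otherwise.}
\end{cases}
\]
In the first case, $\xi\in U_t$ if and only if
$(\overline{c^0},\varnothing)\le t$, so $P_\xi=f(\overline{c^0},\varnothing)$.
By (C1), we therefore have $Q_\xi\cap R=P_\xi$ in both cases. Also
$Q_{e\xi}=Q_\xi$ whenever $r(e)=s(\xi)$.

Choose one edge on each member of $C_u(E)$. Put $\omega(e)=x$ for the chosen
edges, and $\omega(e)=1$ for all other edges. As these cycles are disjoint,
the product of the weights around each of them is $x$. On the
$\Lambda$-module
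\[
M=\bigoplus_{\xi\in\partial E}(\Lambda/Q_\xi)\,[\xi],
\]
define $\Lambda$-linear operators by
\[
v[\xi]=[\xi]\ \text{ if }s(\xi)=v,\qquad
e[\xi]=\omega(e)[e\xi]\ \text{ if }s(\xi)=r(e),\qquad
e^*[e\xi]=\omega(e)^{-1}[\xi],
\]
and by zero on all other summands. They are well defined because
$Q_{e\xi}=Q_\xi$. They satisfy the relations of $L_R(E)$; the last relation
holds because a boundary path starting at a regular vertex has a first edge.
Let $I$ be the annihilator of the $L_R(E)$-module $M$.

Let $t=(H,S)\in\TE$. A vertex $v\in H$ acts as the projection onto the
summands with $s(\xi)=v$. For $w\in S$, the element $w^H$ acts as the
projection onto the summands for which $\xi=w$, or $\xi$ begins with an edge
from $w$ into $H$. All these paths $\xi$ lie in $U_t$, and every member of
$U_t$ becomes one of them after deleting an initial subpath. Hence, by
Lemma~\ref{lem:U},
\[
\lambda\in f_I(t)\iff\lambda\in P_\xi\text{ for all }\xi\in U_t
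\iff U_t\subseteq U_{t_\lambda}\iff t\le t_\lambda\iff\lambda\in f(t).
\]

Now let $c\in C_u(E)$ and $c^\infty=ccc\cdots$. Then
$p(c)[c^\infty]=p\cdot[c^\infty]$ for all $p\in\Lambda$, so
$g_I(c)\subseteq Q_{c^\infty}=g(c)$. Conversely, let $p\in g(c)$. Then $p(c)$
kills $[c^\infty]$, and it kills $[\xi]$ if $s(\xi)\ne s(c)$. Any other
boundary path $\xi$ starts at $s(c)$, and either takes an exit of $c$ or
ends at a singular vertex on $c$. Thus $\xi\in U_{(c_\downarrow,S(c))}$. By
(C2), every coefficient of $p$ lies in $P_\xi\subseteq Q_\xi$, and again
$p(c)[\xi]=0$. So $p\in g_I(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:range} and~\ref{lem:module}, $I\mapsto(f_I,g_I)$ maps
$\mathcal L(L_R(E))$ onto $\DE$. By Lemma~\ref{lem:generators} it is
injective, with inverse $(f,g)\mapsto\langle f,g\rangle$. Both maps preserve
order, so $\DE$ is a lattice and they are lattice isomorphisms.
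\end{proof}

\subsection{Infinite emitters on exclusive cycles}\label{sec:correction}

In place of (C2), the condition imposed in \cite{RH} is
\begin{equation}\label{eq:old}
g(c)\subseteq f(c_\downarrow,\varnothing)[x,x^{-1}].
\end{equation}
The two agree when $S(c)=\varnothing$. So if no exclusive cycle contains an
infinite emitter, for instance if $E$ is row-finite or satisfies
Condition~(K), then Theorem~\ref{thm:main} is exactly
\cite[Theorem~6.23]{RH}. The next example shows why \eqref{eq:old} is too
weak in general.

\begin{example}
Let $R\neq0$, and let $E$ have two vertices $v,w$, a loop $e$ at $v$, and
infinitely many edges from $v$ to $w$. Then $e_\downarrow=\{w\}$, and $\TE$
is the chain
\[
(\varnothing,\varnothing)<(\{w\},\varnothing)<(\{w\},\{v\})<(E^0,\varnothing).
\]
Let $f$ take the values $R,R,0,0$ along this chain, and let
$g(e)=(1-x)\Lambda$. Then $f$ is saturated, and (C1) and \eqref{eq:old}
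hold. But an ideal $I$ containing $w$ and $v-e$ also contains
$(v-ee^*)(v-e)=v-ee^*=v^{\{w\}}$, so $f_I(\{w\},\{v\})=R$. Hence $(f,g)$
comes from no ideal.
\end{example}

\begin{remark}
The same failure occurs whenever $R\ne0$ and $S(c)\ne\varnothing$ for some
$c\in C_u(E)$. Let $f(t)=R$ for $t\le(c_\downarrow,\varnothing)$ and $f(t)=0$
otherwise. Let $g(c)=(1-x)\Lambda$, and
$g(c')=f(\overline{(c')^0},\varnothing)[x,x^{-1}]$ for $c'\ne c$. This pair
satisfies (C1) and \eqref{eq:old}, but not (C2). The difficulty in \cite{RH}
arises in the verification of (L2) in Lemma~6.18, for a boundary path ending
at a vertex of $c$. Such a path lies in $U_{(c_\downarrow,S(c))}$ but not in
$U_{(c_\downarrow,\varnothing)}$.
\end{remark}

\section{Disassembly of ideals in Steinberg algebras}\label{sec:steinberg}

Let $G$ be a Hausdorff ample groupoid, with source and range maps $\src$ and
$\ran$. Write $G^u=\ran^{-1}(u)$ and $G_u^v=\src^{-1}(u)\cap G^v$. In this
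section, \emph{bisection} means compact open bisection. The Steinberg
algebra $A_R(G)$ consists of the locally constant, compactly supported
functions $G\to R$ under convolution, and is spanned by the characteristic
functions $\one_B$ of bisections \cite{St10}. The value $(f*\one_B)(y)$ is
$f(yb^{-1})$ if some $b\in B$ has $\src(b)=\src(y)$, and $0$ otherwise. The
formula for $\one_B*f$ is symmetric. Each set $\supp(f)\cap G^u$ is compact
and discrete, hence finite.

For $f\in A_R(G)$ and $u\in G^{(0)}$, let $f_u=\sum_{z\in G_u^u}f(z)z$, an
element of the group algebra $RG_u^u$. As in \cite{RH}, give the disjoint
union $X(G)=\bigsqcup_uRG_u^u$ the topology with basic open sets
$\{f_u\mid u\in V\}$, for $f\in A_R(G)$ and $V\subseteq G^{(0)}$ compact
open. For $f,h\in A_R(G)$, the set $\{u\mid f_u\ne h_u\}$ is closed, being
the image under $\src$ of the compact set $\supp(f-h)\cap\Iso(G)$, where
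$\Iso(G)=\bigcup_uG_u^u$. Consequently, if $Y\subseteq X(G)$ is open then so
is $\{u\mid f_u\in Y\}$ for every $f$. We write $Y_u=Y\cap RG_u^u$.

\begin{theorem}\label{thm:disassembly}
The map $I\mapsto Y(I)=\{f_u\mid f\in I,\ u\in G^{(0)}\}$ is a bijection
from $\mathcal L(A_R(G))$ to the set of open subsets $Y\subseteq X(G)$ such
that:
\begin{enumerate}[\rm(D1)]
\item each $Y_u$ is an ideal of $RG_u^u$;
\item $tY_ut^{-1}=Y_v$ for all $t\in G_u^v$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~3.2]{RH} there is a further condition (D3): each
$\alpha\in Y_u$ equals $f_u$ for some $f$ such that $(f*\one_B)_v\in Y$ for
all units $v$ and bisections $B$. Every $Y(I)$ satisfies it, by taking
$f\in I$. So Theorem~\ref{thm:disassembly} implies that theorem, and shows
that (D3) follows from the other conditions. Injectivity is closely related
to the Effros--Hahn theorems of \cite{DE,Dem,StEH}, which we do not need. We
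do borrow from \cite{RH} the device of separating finitely many units by
small bisections.

\begin{proof}
Let $I$ be an ideal. Then $Y(I)$ is a union of basic open sets. It satisfies
(D1) and (D2) because $(f*\one_B)_u=f_uz$ and $(\one_B*f)_u=zf_u$ for
$z\in B\cap G_u^u$, and $(\one_B*f*\one_{B^{-1}})_v=tf_ut^{-1}$ for
$t\in B\cap G_u^v$.

For $t\in G^u$, define $f^t=\sum_{z\in G_u^u}f(zt)z\in RG_u^u$. Then
\begin{equation}\label{eq:ft}
f^u=f_u,\qquad f^{zt}=f^tz^{-1}\quad(z\in G_u^u),\qquad
f^t=(f*\one_{B^{-1}})_u\quad(t\in B).
\end{equation}
For $Y$ satisfying (D1) and (D2), let
$\mathcal I(Y)=\{f\mid f^t\in Y\text{ for all }t\in G\}$. This is an ideal,
since $(f*\one_B)^t$ is zero or of the form $f^{tb^{-1}}$, and
$(\one_B*f)^t$ is zero or of the form $bf^{b^{-1}t}b^{-1}$, with $b\in B$.
By \eqref{eq:ft}, $I\subseteq\mathcal I(Y(I))$ and
$Y(\mathcal I(Y))\subseteq Y$. We prove the reverse inclusions, the second
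for open $Y$.

Let $f\in\mathcal I(Y(I))$ and fix a unit $u$. Choose $t_1,\dots,t_n\in G^u$
with distinct sources, representing all sources of elements of
$\supp(f)\cap G^u$. Choose $h_i\in I$ with $(h_i)_u=f^{t_i}$, and bisections
$B_i\ni t_i$ such that $\ran(B_i)$ avoids the finite set
$\src(\supp(h_i)\cap G^u)\setminus\{u\}$. For $y\in G^u$, the value
$(h_i*\one_{B_i})(y)$ is then $f(y)$ if $\src(y)=\src(t_i)$, and $0$
otherwise. So $h=\sum_ih_i*\one_{B_i}\in I$ agrees with $f$ on $G^u$. The
compact set $\ran(\supp(f-h))$ misses $u$, so $\one_V*f=\one_V*h\in I$ for
some compact open neighbourhood $V$ of $u$ in $G^{(0)}$. Finitely many such
$V$ cover $\ran(\supp f)$, and after shrinking them to be disjoint we obtain
$f=\sum_V\one_V*f\in I$.

Now let $Y$ be open and $\alpha=\sum_i\lambda_iz_i\in Y_u$. Choose bisections
$B_i\ni z_i$ and put $f=\sum_i\lambda_i\one_{B_i}$, so that $f_u=\alpha$. For
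each $i$ we have $(f*\one_{B_i^{-1}})_u=\alpha z_i^{-1}\in Y$. Hence there is
a compact open neighbourhood $V$ of $u$ in $G^{(0)}$ such that
$(f*\one_{B_i^{-1}})_v\in Y$ for all $v\in V$ and all $i$. By \eqref{eq:ft},
$f^b\in Y$ whenever $b\in\bigcup_iB_i$ and $\ran(b)\in V$. Put
$h=\one_V*f$. If $h^t\ne0$, then $v=\ran(t)$ lies in $V$ and
$zt\in\bigcup_iB_i$ for some $z\in G_v^v$, so $h^t=f^t=f^{zt}z\in Y$. Thus
$h\in\mathcal I(Y)$ and $h_u=\alpha$.
\end{proof}

\end{document}
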